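\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\TT}{\mathbf T}
\newcommand{\size}{\operatorname{size}}
\newcommand{\dist}{\operatorname{dist}}

\title{A short proof of the Bi-Carleson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ estimates of Muscalu, Tao and Thiele for the Bi-Carleson operator (Theorem \ref{main}). It rests on a pointwise inequality: on a forest, the operator is controlled by the Carleson operator applied to the bilinear Hilbert transform, plus a term involving a single frequency. Apart from the Carleson--Hunt theorem, only classical inequalities are quoted. We also show that one endpoint in the original statement is false, and prove a corrected version of it.
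\end{abstract}

\maketitle

\section{Introduction}

Write $e(x):=e^{2\pi ix}$ and $\widehat g(\xi):=\int g(x)e(-x\xi)\,dx$. The partial Fourier integrals of a Schwartz function $g$ on $\R$, and the Carleson operator, are
\[
S_Ng(x):=\int_{\xi<N}\widehat g(\xi)e(x\xi)\,d\xi,\qquad Cg:=\sup_N|S_Ng|.
\]
We shall use the theorem of Carleson \cite{carleson} and Hunt \cite{hunt}.

\begin{theorem}\label{ch}
If $1<p<\infty$, then $\|Cg\|_p\lesssim\|g\|_p$.
\end{theorem}

Lacey and Thiele \cite{lt1,lt2} showed that the bilinear Hilbert transform
\[
B(f,g)(x):=\int_{\xi_1<\xi_2}\widehat f(\xi_1)\widehat g(\xi_2)e(x(\xi_1+\xi_2))\,d\xi_1d\xi_2
\]
is bounded from $L^{p_1}\times L^{p_2}$ to $L^p$ in the range
\begin{equation}\label{range}
1<p_1,p_2\le\infty,\qquad \frac1p=\frac1{p_1}+\frac1{p_2},\qquad \frac23<p<\infty .
\end{equation}
The Bi-Carleson operator of Muscalu, Tao and Thiele \cite{mtt} is
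\[
B^*(f,g)(x):=\sup_N\Big|\int_{\xi_1<\xi_2<N}\widehat f(\xi_1)\widehat g(\xi_2)e(x(\xi_1+\xi_2))\,d\xi_1d\xi_2\Big|
=\sup_N|B(f,S_Ng)(x)|.
\]
We prove the following.

\begin{theorem}\label{main}
Assume \eqref{range}. For all Schwartz functions $f,g$,
\begin{equation}\label{main1}
\|B^*(f,g)\|_p\lesssim\|f\|_{p_1}\|Cg\|_{p_2}.
\end{equation}
Consequently, if $p_2<\infty$,
\begin{equation}\label{main2}
\|B^*(f,g)\|_p\lesssim\|f\|_{p_1}\|g\|_{p_2}.
\end{equation}
If $p_2=\infty$, then \eqref{main2} is false.
\end{theorem}

Estimate \eqref{main2} is the main theorem of \cite{mtt}, where it is stated in the whole range \eqref{range}. Thus we recover it in every case in which it is true, including $p_1=\infty$ and $p\le1$. At $p_2=\infty$ it has to be replaced by \eqref{main1}, for the elementary reason given in Section \ref{end-sec}.

The proof in \cite{mtt} cuts the symbol into three pieces. The first is modelled by two interacting families of tiles, and needs an energy estimate from the theory of the biest \cite{biest}. The second also involves two families, and needs a long tree estimate that uses a lemma from \cite{mptt}. The third is covered by a separate theorem of Li and Muscalu \cite{lm}. Do, Muscalu and Thiele \cite{dmt} later obtained variational estimates from a similar splitting, using four model operators and outer measures.

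Here we do not split the symbol. We take the usual model sum for $B$, with one family of tiles, and substitute $S_Ng$ for $g$. Suppose that the tiles form a forest. Given $x$ and $N$, consider the trees located near $x$, and pick the one whose frequency is closest to $N$, at distance about $d$. Compare $B(f,S_Ng)(x)$ with the partial Fourier integral of $B(f,g)$ at $2N$, \emph{smoothed at scale $d$}. Up to harmless errors, the two agree tile by tile, except on the tiles attached to that one frequency (Lemma \ref{key}). The smoothed partial integral is bounded by $C(B(f,g))(x)$. The exceptional tiles lead to a maximum over the trees rather than a sum, which costs only an arbitrarily small power of their number.

We quote Theorem \ref{ch}, the Hardy--Littlewood maximal theorem and the Littlewood--Paley inequality. Everything else is proved below, including the estimates that we need for $B$. There is no linearizing function $N(x)$, no mass decomposition and no restricted type interpolation.

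Several ingredients are borrowed. Trees go back to Fefferman \cite{fefferman}. Sizes and the arguments of Section \ref{comb-sec} follow Lacey and Thiele \cite{lt1,lt2,lt3}, and Proposition \ref{select}(b) is a variant of counting estimates in \cite{lt2} and \cite{dpo}. The averaged wave packet formula for $B$ is as in \cite{dt}. The passage from local to global estimates is in the spirit of \cite{cdo,bm}. The principle that a pair $(x,N)$ sees only one tree of a forest is related to Carleson's original argument and is used in \cite{dltt}; see \cite[Section 4]{demeter}. The idea that part of $B^*$ resembles the composition of $C$ with $B$ is already present in \cite{mtt,dmt}. What appears to be new is the comparison in Lemma \ref{key}, together with the short treatment of one tree in Lemma \ref{tree}.

\section{Notation}

Implicit constants depend only on exponents and on fixed bump functions. Let $M$ be the uncentered Hardy--Littlewood maximal operator, and $M_ru:=(M|u|^r)^{1/r}$. For an interval $I$ with center $x_I$, put
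\[
w_I(x):=1+\frac{|x-x_I|}{|I|}.
\]
Then $w_J\le2w_I$ if $I\subseteq J$, and
\begin{equation}\label{hl}
\|w_I^{-2}u\|_r\lesssim|I|^{1/r}\inf_IM_ru,\qquad 1\le r<\infty.
\end{equation}

\begin{definition}
We write $u\prec_I\gamma$ if $\|w_I^mu\|_q\lesssim_{m,q}\gamma|I|^{1/q}$ for all $m\ge0$ and $1<q<\infty$.
\end{definition}

Informally, $u$ has height $\gamma$ and lives on $I$. By H\"older's inequality it is enough to check large $q$. The first lemma is a form of the John--Nirenberg inequality.

\begin{lemma}\label{pack}
Let $I_\nu\subseteq I$ be finitely many dyadic intervals, repetitions allowed. Let $\gamma_\nu\ge0$ satisfy $\sum_{I_\nu\subseteq J}\gamma_\nu|I_\nu|\le K|J|$ for all dyadic $J$. If $u_\nu\prec_{I_\nu}1$ uniformly in $\nu$, then $\sum_\nu\gamma_\nu|u_\nu|\prec_IK$.
\end{lemma}

\begin{proof}
Let $\|h\|_{q'}=1$ and $1<r<q'$. By \eqref{hl},
\[
\int w_I^m|u_\nu h|\lesssim\|w_{I_\nu}^{m+2}u_\nu\|_{r'}\|w_{I_\nu}^{-2}h\|_r\lesssim|I_\nu|\inf_{I_\nu}M_rh .
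\]
For $y>0$, group the intervals on which this infimum exceeds $y$ under the maximal ones. This shows that the sum of $\gamma_\nu|I_\nu|$ over them is at most $K|I\cap\{M_rh>y\}|$. Integrating in $y$,
\[
\sum_\nu\gamma_\nu|I_\nu|\inf_{I_\nu}M_rh\le K\int_IM_rh\lesssim K|I|^{1/q}.\qedhere
\]
\end{proof}

\begin{lemma}\label{holder}
Let $2<s<\infty$ and $0<\theta<1/s$. If $\|u\|_2\lesssim\gamma(K|I|)^{1/2}$ and $u\prec_I\gamma K$, then $\|w_I^2u\|_s\lesssim\gamma K^{1-\theta}|I|^{1/s}$.
\end{lemma}

\begin{proof}
Define $q$ by $1/s=\theta+(1-2\theta)/q$. H\"older's inequality gives
$\|w_I^2u\|_s\le\|u\|_2^{2\theta}\,\|w_I^{2/(1-2\theta)}u\|_q^{1-2\theta}$.
\end{proof}

\section{Discretization}

In this section we reduce \eqref{main1} to a local estimate for a model sum.

Fix $\lambda\in[1,2)$ and $v\in[0,1)$. A \emph{tile} is a pair $P=(I_P,n_P)$, where $I_P$ is a dyadic interval and $n_P\in v+\Z$. We write $x_P:=x_{I_P}$, $w_P:=w_{I_P}$, and
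\[
t_P:=\lambda|I_P|,\qquad \tau_P(\xi):=t_P\xi-n_P .
\]
Thus $\tau_P(\xi)$ is the position of the frequency $\xi$ as seen from $P$. Put
\[
(\kappa_1,\kappa_2,\kappa_3):=(-1,1,0),\qquad \omega_{P,j}:=\{\xi:|\tau_P(\xi)-\kappa_j|\le\tfrac1{10}\}.
\]
Let $\alpha\ge0$ be smooth, nonzero and supported in $[-\frac1{20},\frac1{20}]$. Let $\beta$ be smooth, equal to $1$ on that interval, and supported in $[-\frac1{10},\frac1{10}]$. Define wave packets by
\begin{align*}
\widehat{\phi_{P,j}}(\xi)&:=|I_P|\,e(-x_P\xi)\,\alpha(\tau_P(\xi)-\kappa_j)\qquad(j=1,2),\\
\widehat{\phi_{P,3}}(\xi)&:=|I_P|\,e(-x_P\xi)\,\beta(\tau_P(\xi/2)).
\end{align*}
Then $|\phi_{P,j}|\lesssim_mw_P^{-m}$ for every $m$. The Fourier support of $\phi_{P,j}$ lies in $\omega_{P,j}$ if $j=1,2$, and in $\{2\xi:\xi\in\omega_{P,3}\}$ if $j=3$. Set
\[
a_P:=\frac{\langle f,\phi_{P,1}\rangle}{|I_P|},\qquad
b_P:=\frac{\langle g,\phi_{P,2}\rangle}{|I_P|},\qquad
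b_P(N):=\frac{\langle S_Ng,\phi_{P,2}\rangle}{|I_P|}.
\]
Note that
\begin{equation}\label{onoff}
b_P(N)=b_P\ \text{ if }\tau_P(N)\ge\tfrac{11}{10},\qquad b_P(N)=0\ \text{ if }\tau_P(N)\le\tfrac9{10}.
\end{equation}
For a collection $\PP$ of tiles, let
\[
B_\PP:=\sum_{P\in\PP}a_Pb_P\phi_{P,3},\qquad
B_{\PP,N}:=\sum_{P\in\PP}a_Pb_P(N)\phi_{P,3},\qquad
B^*_\PP:=\sup_N|B_{\PP,N}|.
\]

\begin{theorem}\label{local}
Let $1<r_1,r_2<2<s<\infty$ and $1/r_1+1/r_2<1+1/s$. Let $I_0$ be a dyadic interval and $\PP$ a finite collection of tiles such that
\[
I_P\subseteq I_0,\qquad \inf_{I_P}M_{r_1}f\le1,\qquad \inf_{I_P}M_{r_2}(Cg)\le1\qquad(P\in\PP).
\]
Then $\|w_{I_0}^2B^*_\PP\|_s\lesssim|I_0|^{1/s}$, uniformly in $\lambda$ and $v$.
\end{theorem}

We now deduce \eqref{main1}; then \eqref{main2} follows from Theorem \ref{ch}.

\subsection*{Recovering the operator}
Consider the tiles with given $|I_P|=2^k$ and $n_P=n$. Poisson summation gives $\sum_Pe(x_P\zeta)\phi_{P,3}(x)=e(x\zeta)$ whenever $|\tau_P(\zeta/2)|\le\frac1{20}$. We apply this with $\zeta=\xi_1+\xi_2$. It shows that, when $\PP$ is the set of all tiles, $B_{\PP,N}$ is the bilinear multiplier operator with symbol
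\[
\sum_{k\in\Z}\ \sum_{n\in v+\Z}\alpha(2^k\lambda\xi_1-n+1)\,\alpha(2^k\lambda\xi_2-n-1),
\]
applied to $(f,S_Ng)$. At each $(\xi_1,\xi_2)$ at most one term is nonzero. Since $\widehat f,\widehat g\in L^1$, the sum over all tiles therefore converges absolutely. The integral of this symbol against $dv\,d\lambda/\lambda$ is
\[
\int_0^\infty\!\!\int_\R\alpha(y)\,\alpha(y+t(\xi_2-\xi_1)-2)\,dy\,\frac{dt}t=c\,1_{\xi_1<\xi_2},\qquad c>0 .
\]
So $B(f,S_Ng)$ is a constant multiple of an average of the model sums. By Fatou's lemma, Theorem \ref{local} also holds for infinite collections.

\subsection*{Summing the local estimates}
Condition \eqref{range} implies
\[
\max\Big(\frac1{p_1},\frac12\Big)+\max\Big(\frac1{p_2},\frac12\Big)<1+\min\Big(\frac1p,\frac12\Big).
\]
Hence we can choose $r_1,r_2,s$ as in Theorem \ref{local} with $r_1<p_1$, $r_2<p_2$ and $s>p$. Assume $f,g\ne0$, and put $F_1:=M_{r_1}f$ and $F_2:=M_{r_2}(Cg)$. By H\"older's inequality and the maximal theorem, it suffices to show that
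\begin{equation}\label{goal}
\|B^*(f,g)\|_p\lesssim\|F_1F_2\|_p .
\end{equation}

For $k,l\in\Z$, consider the dyadic intervals $I$ with
\[
2^{k-1}<\inf_IF_1\le2^k,\qquad 2^{l-1}<\inf_IF_2\le2^l .
\]
They lie in $\Omega_{k,l}:=\{F_1>2^{k-1},\,F_2>2^{l-1}\}$, which has finite measure. Let $\mathcal J_{k,l}$ be the set of maximal ones; these are pairwise disjoint. Sort the tiles by the pair $(k,l)$ attached to $I_P$, and by the interval $J\in\mathcal J_{k,l}$ containing $I_P$. The intervals involved do not depend on $\lambda$ or $v$. Apply Theorem \ref{local} to each class, with the functions $2^{-k}f$ and $2^{-l}g$, and average in $\lambda,v$ using Minkowski's inequality in $L^s$. We obtain
\[
B^*(f,g)\le\sum_{k,l}2^{k+l}\sum_{J\in\mathcal J_{k,l}}u_J,\qquad u_J\ge0,\qquad\|w_J^2u_J\|_s\lesssim|J|^{1/s}.
\]
If $p\le1$, H\"older's inequality gives $\|u_J\|_p^p\lesssim|J|$, because $2p>1$. Thus
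\[
\|B^*(f,g)\|_p^p\lesssim\sum_{k,l}2^{(k+l)p}|\Omega_{k,l}|\lesssim\int(F_1F_2)^p .
\]
If $p>1$ and $h\ge0$, then $\int u_Jh\lesssim\int_JM_{s'}h$ by \eqref{hl}. Since $s'<p'$,
\[
\int B^*(f,g)h\lesssim\sum_{k,l}2^{k+l}\int_{\Omega_{k,l}}M_{s'}h\lesssim\int F_1F_2\,M_{s'}h\lesssim\|F_1F_2\|_p\|h\|_{p'} .
\]
This proves \eqref{goal}.

\section{Trees and sizes}

From now on $\lambda$, $v$ and $I_0$ are fixed. Collections of tiles are finite, and all tiles satisfy $I_P\subseteq I_0$.

\begin{definition}
Let $I_T\subseteq I_0$ be dyadic and $\xi_T\in\R$. A \emph{tree} with top $(I_T,\xi_T)$ is a set $T$ of tiles with $I_P\subseteq I_T$ and $|\tau_P(\xi_T)|\le\frac32$ for all $P\in T$. It is an \emph{$i$-tree} if $|\tau_P(\xi_T)-\kappa_i|\le\frac12$ for all $P\in T$. For $K\ge1$, a \emph{$K$-forest} is a disjoint union of trees $T\in\TT$ such that
\[
\sum_{T\in\TT:\,I_T\subseteq J}|I_T|\le K|J|\qquad\text{for all dyadic }J .
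\]
\end{definition}

Every tree is a disjoint union of a $1$-tree, a $2$-tree and a $3$-tree with the same top. A tree has at most four tiles over each interval. Writing $w_T:=w_{I_T}$ and summing over scales, we get for $m\ge2$
\begin{equation}\label{tail}
\sum_{P\in T}w_P(x)^{-m}\lesssim\sum_{k\ge0}2^k\big(2^kw_T(x)\big)^{-m}\lesssim w_T(x)^{-m}\qquad\text{if }w_T(x)\ge2 .
\end{equation}

\begin{definition}
For a sequence $c=(c_P)$ and $j=1,2,3$, let
\[
\size_j(c,\PP):=\sup_T\Big(\frac1{|I_T|}\sum_{P\in T}|c_P|^2|I_P|\Big)^{1/2},
\]
the supremum being over all $i$-trees $T\subseteq\PP$ with $i\ne j$.
\end{definition}

A single tile $P$ is an $i$-tree with top interval $I_P$, for any $i$. So $|c_P|\le\size_j(c,\PP)$ for $P\in\PP$.

Theorem \ref{local} will follow from two propositions. The first organizes the tiles into forests, and is proved in Section \ref{comb-sec}.

\begin{proposition}\label{select}
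Let $u$ be a Schwartz function, $j\in\{1,2,3\}$ and $c_P:=\langle u,\phi_{P,j}\rangle/|I_P|$. Suppose that $\size_j(c,\PP)\le\sigma$, where $\sigma>0$. Then one can remove from $\PP$ a family $\TT$ of disjoint trees so that the remaining tiles have size at most $\sigma/2$, and the following hold.
\begin{itemize}
\item[(a)] $\sum_{T\in\TT}|I_T|\lesssim\sigma^{-2}\|u\|_2^2$.
\item[(b)] Let $1<r<2$ and $0<\theta<1/r'$, and suppose that $\inf_{I_P}M_ru\le1$ for all $P\in\PP$. Then $\sum_{T\in\TT:\,I_T\subseteq J}|I_T|\lesssim\sigma^{-1/\theta}|J|$ for all dyadic $J$. Moreover $\size_j(c,\PP)\lesssim1$.
\end{itemize}
\end{proposition}

The second estimates one forest, and is proved in Section \ref{forest-sec}.

\begin{proposition}\label{forest}
Let $\PP$ be a $K$-forest such that $\inf_{I_P}M(Cg)\le1$ for all $P\in\PP$. Suppose that $\size_1(a,\PP)\le\sigma_1$ and $\size_2(b,\PP)\le\sigma_2\lesssim1$. Then, for $2<s<\infty$ and $\epsilon>0$,
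\[
\|w_{I_0}^2B^*_\PP\|_s\lesssim\sigma_1K^\epsilon\big(1+\sigma_2K^{1-1/s}\big)|I_0|^{1/s}.
\]
\end{proposition}

Under these hypotheses, \eqref{hl} gives
\begin{equation}\label{bbound}
|b_P|+\sup_N|b_P(N)|\lesssim1\qquad(P\in\PP).
\end{equation}

\section{Proof of Theorem \ref{local}}

Choose $0<\theta_j<1/r_j'$ with $\theta_1+\theta_2>1-1/s$. Since $|g|\le Cg$, Proposition \ref{select}(b) applies to both $f$ and $g$. In particular, $\size_1(a,\PP)$ and $\size_2(b,\PP)$ are at most some constant $A$.

Suppose that at stage $n\ge0$ the two sizes of the remaining tiles are at most $A2^{-n\theta_1}$ and $A2^{-n\theta_2}$. Apply Proposition \ref{select} to $f$ and then to $g$, with these values of $\sigma$. The tiles removed form a $K_n$-forest $\PP_n$ with $K_n\lesssim2^n$. Both bounds on the sizes are halved, so we may pass to stage $n+1$.

A tile that is never removed has $a_P=0$. Hence Proposition \ref{forest} gives
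\[
\|w_{I_0}^2B^*_\PP\|_s\le\sum_{n\ge0}\|w_{I_0}^2B^*_{\PP_n}\|_s
\lesssim\sum_{n\ge0}2^{n\epsilon}\big(2^{-n\theta_1}+2^{-n(\theta_1+\theta_2-1+1/s)}\big)|I_0|^{1/s}.
\]
The series converges when $\epsilon$ is small. \qed

\section{The tree estimate}

We begin with a standard consequence of Littlewood--Paley theory.

\begin{lemma}\label{lac}
Let $T$ be an $i$-tree and $j\ne i$. Suppose that $\sum_{P\in T:\,I_P\subseteq J}|c_P|^2|I_P|\le\gamma^2|J|$ for all dyadic $J$, as is the case if $\size_j(c,T)\le\gamma$. Then
\[
\sup_{\ell>0}\Big|\sum_{P\in T:\,|I_P|<\ell}c_P\phi_{P,j}\Big|\prec_{I_T}\gamma .
\]
\end{lemma}

\begin{proof}
Where $w_T\ge2$, use $|c_P|\le\gamma$ and \eqref{tail}. It remains to prove the unweighted $L^q$ bound for $q>2$.

Let $G_k$ be the sum of the terms with $|I_P|=2^k$. Its Fourier support lies in
\[
\{\xi:\tfrac25\le2^k\lambda|\xi-\xi_T|\le\tfrac{13}5\},
\]
or, if $j=3$, in the image of this set under $\xi\mapsto2\xi$. We may restrict $k$ to one residue class modulo $3$, which makes these annuli disjoint. Let $G:=\sum_kG_k$. Each sum $\sum_{2^k\ge\ell}G_k$ is then a difference of two partial Fourier integrals of $G$, so the supremum is at most $3\,CG$. By Theorem \ref{ch} and the Littlewood--Paley inequality,
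\[
\|CG\|_q\lesssim\|G\|_q\lesssim\Big\|\sum_k|G_k|^2\Big\|_{q/2}^{1/2}.
\]
Finally, $\sum_k|G_k|^2\lesssim\sum_{P\in T}|c_P|^2|\phi_{P,j}|\prec_{I_T}\gamma^2$, by the Cauchy--Schwarz inequality and Lemma \ref{pack}.
\end{proof}

\begin{lemma}\label{tree}
Under the hypotheses of Proposition \ref{forest}, every tree $T\subseteq\PP$ satisfies
\[
B_T\prec_{I_T}\sigma_1\sigma_2,\qquad B^*_T\prec_{I_T}\sigma_1 .
\]
\end{lemma}

\begin{proof}
The first assertion is contained in
\begin{equation}\label{para}
\sup_{\ell>0}\Big|\sum_{P\in T:\,|I_P|<\ell}a_Pb_P\phi_{P,3}\Big|\prec_{I_T}\sigma_1\sigma_2 .
\end{equation}
For a $1$-tree, \eqref{para} follows from $|a_P|\le\sigma_1$ and Lemma \ref{lac}. For a $2$-tree, use $|b_P|\le\sigma_2$ instead. For a $3$-tree, the Cauchy--Schwarz inequality gives $\sum_{P\in T:\,I_P\subseteq J}|a_Pb_P||I_P|\le\sigma_1\sigma_2|J|$, and Lemma \ref{pack} applies.

For the second assertion, fix $x$ and $N$, and put $\xi:=\xi_T$ and $\rho:=|N-\xi|$. If $P\in T$ and $\rho t_P\ge3$, then $b_P(N)=1_{N>\xi}\,b_P$ by \eqref{onoff}. These tiles are therefore controlled by \eqref{para}. Let $T_0:=\{P\in T:\rho t_P<3\}$ be the remaining tiles, and assume that $T_0\ne\emptyset$.

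Consider $u(y):=e(-\xi y)(S_Ng-S_\xi g)(y)$, so that
\begin{equation}\label{diff}
b_P(N)-b_P(\xi)=\frac1{|I_P|}\int u(y)\,e(\xi y)\,\overline{\phi_{P,2}(y)}\,dy .
\end{equation}
The point is that $u$ is almost constant at the scales of $T_0$. Indeed, $|u|\le2\,Cg$, and $\widehat u$ is supported in $[-\rho,\rho]$. If $\rho>0$, we reproduce $u$ by convolution with a Schwartz function at scale $1/\rho$. This gives, for $P\in T_0$,
\[
|u(y)|+\rho^{-1}|u'(y)|\lesssim\rho\int\frac{Cg(z)}{(1+\rho|y-z|)^2}\,dz\lesssim w_P(y)^2 .
\]
The last step is \eqref{hl} for the interval of length $3/\rho$ centered at $x_P$, which contains $I_P$. Hence
\begin{equation}\label{slow}
|u(x_P)|\lesssim1,\qquad|u(y)-u(x_P)|\lesssim\rho|I_P|\,w_P(y)^3\qquad(P\in T_0).
\end{equation}
If $\rho=0$, then $u=0$ and \eqref{slow} is trivial.

Among the centers $x_P$ with $P\in T_0$, let $x_*$ be one closest to $x$. Then $|u(x_*)|\lesssim1$, and $w_P(x_*)\le2w_P(x)$ for $P\in T_0$. Replacing $u(y)$ by $u(x_*)$ in \eqref{diff} and using \eqref{slow}, we get
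\[
b_P(N)=b_P(\xi)+u(x_*)\,\delta_P+O\big(\rho|I_P|\,w_P(x)^3\big),\qquad \delta_P:=e(x_P\xi)\,\alpha(\tau_P(\xi)-1).
\]
Multiply by $a_P\phi_{P,3}(x)$ and sum over $T_0$. The numbers $b_P(\xi)$ and $\delta_P$ are $O(1)$ and do not depend on $x$ or $N$. They vanish outside the $2$-tree $\{P\in T:\tau_P(\xi)\ge\frac12\}$. So the first two terms are controlled by Lemma \ref{lac}, with $j=3$, $\gamma\lesssim\sigma_1$, and $c_P=a_Pb_P(\xi)$ or $c_P=a_P\delta_P$. For every $m$, the error terms contribute at most a constant times
\[
\sigma_1\sum_{P\in T_0}\rho|I_P|\,w_P(x)^{-m-2}\lesssim\sigma_1w_T(x)^{-m}\sum_{k:\,2^k\rho<3}2^k\rho\lesssim\sigma_1w_T(x)^{-m}.\qedhere
\]
\end{proof}

\section{Combinatorial lemmas}\label{comb-sec}

Nothing in this section involves $N$. It is the usual analysis of the bilinear Hilbert transform, included for completeness.

\begin{proof}[Proof of Proposition \ref{select}]
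We treat the two indices $i\ne j$ one after the other, so fix one of them. Assume $\kappa_i>\kappa_j$. The other case is symmetric, with ``maximal'' in place of ``minimal''.

Call an $i$-tree $T^\circ$ \emph{heavy} if $\sum_{P\in T^\circ}|c_P|^2|I_P|>\sigma^2|I_{T^\circ}|/4$. While heavy trees remain, choose one whose top frequency is minimal. This is possible because there are finitely many choices of tiles and top interval, and for each the admissible frequencies form a compact interval. Remove the largest tree $T$ of remaining tiles with the same top, and call $T^\circ$ its \emph{core}. The top frequencies are selected in nondecreasing order. When no heavy tree remains for either $i$, the size is at most $\sigma/2$.

\emph{Separation.} Let $P\in T_1^\circ$ and $Q\in T_2^\circ$, with $|I_Q|\le|I_P|/16$. Suppose that for some $\zeta$ both $\tau_P(\zeta)$ and $\tau_Q(\zeta)$ are within $\frac14$ of $\kappa_j$. We claim that
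\begin{equation}\label{sep}
I_Q\cap I_{T_1}=\emptyset .
\end{equation}
Indeed, $\frac14\le t_P(\xi_{T_1}-\zeta)\le\frac{11}4$, and so
\[
0<t_Q(\xi_{T_1}-\zeta)<\tfrac14\le t_Q(\xi_{T_2}-\zeta).
\]
Thus $T_1$ was removed before $T_2$, and $|\tau_Q(\xi_{T_1})|\le\frac32$. Since $Q$ was not removed with $T_1$, we have $I_Q\not\subseteq I_{T_1}$. As $|I_Q|<|I_{T_1}|$, this gives \eqref{sep}.

\emph{Orthogonality.} For any subfamily $\TT'$ of the selected trees, let
\[
\mu:=\sum_{T\in\TT'}|I_T|,\qquad G:=\sum_{T\in\TT'}\sum_{P\in T^\circ}c_P\phi_{P,j}.
\]
We show that
\begin{equation}\label{bessel}
\sigma^2\mu\lesssim\langle u,G\rangle,\qquad\|G\|_2^2\lesssim\sigma^2\mu .
\end{equation}
The first inequality holds because the cores are heavy. For the second, expand $\|G\|_2^2$. Only pairs with $\omega_{P,j}\cap\omega_{Q,j}\ne\emptyset$ contribute, and
\[
|\langle\phi_{P,j},\phi_{Q,j}\rangle|\lesssim\int_{I_Q}w_P^{-3}\qquad\text{if }|I_Q|\le16|I_P|.
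\]
Consider first the pairs with $\frac1{16}<|I_Q|/|I_P|<16$. Given $P$, there are $O(1)$ choices of $(|I_Q|,n_Q)$. Using $2|c_Pc_Q|\le|c_P|^2+|c_Q|^2$, we bound their contribution by a constant times $\sum_P|c_P|^2|I_P|\le\sigma^2\mu$.

Next fix $P\in T^\circ$, and consider the contributing $Q$ with $|I_Q|\le|I_P|/16$. If $\zeta$ is the center of $\omega_{P,j}$, they all satisfy $|\tau_Q(\zeta)-\kappa_j|\le\frac14$. In particular, $|I_Q|$ determines $n_Q$. By \eqref{sep}, the intervals $I_Q$ avoid $I_T$. By \eqref{sep} applied to two such tiles, no point lies in more than four of these intervals. Since $|c_Pc_Q|\le\sigma^2$, all the remaining pairs contribute at most a constant times
\[
\sigma^2\sum_{T\in\TT'}\sum_{P\in T^\circ}\int_{\R\setminus I_T}w_P^{-3}
\lesssim\sigma^2\sum_{T\in\TT'}\sum_{P\in T^\circ}|I_P|\Big(1+\frac{\dist(I_P,\R\setminus I_T)}{|I_P|}\Big)^{-2}.
\]
In the last inner sum, the tiles with $|I_P|=2^k\le|I_T|$ contribute $O(2^k)$. So the total is $O(\sigma^2\mu)$, and \eqref{bessel} follows.

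\emph{Counting.} Part (a) follows from \eqref{bessel} and the Cauchy--Schwarz inequality. For (b), assume that some tree was selected. Let $K\ge1$ be the largest value of $|J|^{-1}\sum_{I_T\subseteq J}|I_T|$, and fix a dyadic $J$ attaining it. Take $\TT':=\{T:I_T\subseteq J\}$, so that $\mu=K|J|$. Lemmas \ref{lac} and \ref{pack} give $G\prec_J\sigma K$. Also $\inf_JM_ru\le1$, because $J$ contains some $I_P$. By \eqref{bessel}, \eqref{hl} and Lemma \ref{holder},
\[
\sigma^2K|J|\lesssim\|w_J^{-2}u\|_r\|w_J^2G\|_{r'}\lesssim\sigma K^{1-\theta}|J| .
\]
Hence $K\lesssim\sigma^{-1/\theta}$. Finally, if we take $\sigma=\size_j(c,\PP)>0$, then some tree is selected. So $1\le K\lesssim\sigma^{-1/\theta}$, that is, $\sigma\lesssim1$.
\end{proof}

\begin{lemma}\label{bht}
Under the hypotheses of Proposition \ref{forest},
\[
\|B_\PP\|_s\lesssim\sigma_1\sigma_2K^{1-1/s+\epsilon}|I_0|^{1/s}.
\]
\end{lemma}

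\begin{proof}
Lemmas \ref{tree} and \ref{pack} give $B_\PP\prec_{I_0}\sigma_1\sigma_2K$. By Lemma \ref{holder}, it suffices to show that $\|B_\PP\|_2\lesssim\sigma_1\sigma_2(K|I_0|)^{1/2}$.

Let $h$ be a Schwartz function with $\|h\|_2=1$, and put $c_P:=\langle h,\phi_{P,3}\rangle/|I_P|$. On an $i$-tree, estimate the $i$-th of the sequences $a,b,c$ by its supremum, and the other two by the Cauchy--Schwarz inequality. This gives, for every tree $T\subseteq\PP$,
\[
\sum_{P\in T}|a_Pb_Pc_P||I_P|\le3\sigma_1\sigma_2\size_3(c,T)|I_T| .
\]
Iterating Proposition \ref{select}(a), we split the tiles with $c_P\ne0$ into sets $\QQ_n$, $n\in\Z$. Here $\size_3(c,\QQ_n)\le2^n$, and $\QQ_n$ is covered by trees with $\sum|I_T|\lesssim4^{-n}$. It is also covered by the trees of the forest, for which $\sum|I_T|\le K|I_0|$. Therefore
\[
|\langle B_\PP,h\rangle|\lesssim\sigma_1\sigma_2\sum_{n\in\Z}2^n\min(4^{-n},K|I_0|)\lesssim\sigma_1\sigma_2(K|I_0|)^{1/2}.\qedhere
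\]
\end{proof}

\section{Proof of Proposition \ref{forest}}\label{forest-sec}

Fix a smooth $\chi\ge0$ with integral $1$, supported in $[-\frac12,\frac12]$. For $d>0$ and a dyadic interval $I$, define
\[
\Theta_{N,d}u:=\int\chi(z)\,S_{2(N+zd)}u\;dz,\qquad C_Iu:=\sup_N\ \sup_{d\ge1/|I|}|\Theta_{N,d}u| .
\]
Clearly $|\Theta_{N,d}u|\le Cu$. The smoothing serves to make these operators local.

\begin{lemma}\label{loc}
If $u$ is a Schwartz function and $u\prec_I\gamma$, then $C_Iu\prec_I\gamma$.
\end{lemma}

\begin{proof}
Away from the origin, the convolution kernel of $\Theta_{N,d}$ has modulus $|\widehat\chi(2yd)|/(2\pi|y|)$. If $d\ge1/|I|$ and $|y|\ge|I|$, this is $O(|I|^{-1}(|y|/|I|)^{-m})$ for every $m$.

Using a smooth partition of unity, write $u=\sum_Ju_J$, where $J$ runs over the dyadic intervals of length $|I|$ and $u_J$ is supported in the concentric dilate $2J$. Apply Theorem \ref{ch} on $4J$, and the kernel bound elsewhere. This gives
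\[
\|w_J^mC_Iu_J\|_q\lesssim\|u_J\|_q\lesssim w_I(x_J)^{-m-2}\gamma|I|^{1/q}.
\]
Since $w_I\le w_I(x_J)\,w_J$, we may sum in $J$.
\end{proof}

The $k$-th derivative of the symbol of $\Theta_{N,d}$ is $O(d^{-k})$. If $t_Pd\ge\frac14$, this is $O(|I_P|^k)$, so applying $\Theta_{N,d}$ to $\phi_{P,3}$ only replaces $\beta$ by another bump function with uniform bounds. Thus
\begin{equation}\label{Phi}
\Phi_P:=|\phi_{P,3}|+\sup_N\ \sup_{d\ge1/(4t_P)}|\Theta_{N,d}\phi_{P,3}|\lesssim_mw_P^{-m}.
\end{equation}

Let $\TT$ be the family of trees of the forest $\PP$, and let $L\ge2$. For $T\in\TT$, put
\begin{gather*}
E_T:=\{w_T\le L\},\qquad
T^+:=\{P\in\PP:|I_P|\le|I_T|,\ |\tau_P(\xi_T)|\le\tfrac32\},\\
U_T:=B^*_{T^+}+C_{I_T}(B_{T^+}).
\end{gather*}
Let $E:=\bigcup_TE_T$, and collect the tails in
\[
V:=\sum_{T\in\TT}1_{\R\setminus E_T}\sum_{P\in T}\Phi_P .
\]
The following inequality is the main step of the paper.

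\begin{lemma}\label{key}
At every point,
\[
B^*_\PP\lesssim1_E\big(C(B_\PP)+\sigma_1\big)+\max_{T\in\TT}1_{E_T}U_T+\sigma_1V .
\]
\end{lemma}

\begin{proof}
Fix $x$ and $N$. If $x\notin E$, then $|B_{\PP,N}(x)|\lesssim\sigma_1V(x)$ by \eqref{bbound}. Otherwise, among the trees $T\in\TT$ with $x\in E_T$, choose one that minimizes
\[
d:=|N-\xi_T|+\frac1{|I_T|}.
\]
Write
\[
B_{\PP,N}=\Theta_{N,d}B_\PP+\sum_{P\in\PP}D_P,\qquad D_P:=a_P\big(b_P(N)\phi_{P,3}-b_P\,\Theta_{N,d}\phi_{P,3}\big).
\]
The first term is at most $C(B_\PP)$ in modulus. The sum of $D_P$ over $T^+$ is at most $U_T$ in modulus, since $d\ge1/|I_T|$.

It remains to consider tiles $P\notin T^+$ with $D_P\not\equiv0$. Such a tile satisfies
\begin{equation}\label{near}
|\tau_P(N)|<\tfrac{11}{10}+\tfrac12t_Pd .
\end{equation}
For otherwise, by \eqref{onoff} and the Fourier support of $\phi_{P,3}$, the two terms in $D_P$ either both equal $a_Pb_P\phi_{P,3}$ or both vanish.

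If we had $t_Pd\le\frac14$, then $|I_P|\le|I_T|$ and
\[
|\tau_P(\xi_T)|\le|\tau_P(N)|+t_Pd<\tfrac{11}{10}+\tfrac38<\tfrac32 ,
\]
so $P$ would lie in $T^+$. Hence $t_Pd>\frac14$, and $|D_P|\lesssim\sigma_1\Phi_P$.

Let $T'\in\TT$ be the tree containing $P$. The tiles for which $x\notin E_{T'}$ contribute $O(\sigma_1V(x))$ in total. If $x\in E_{T'}$, the minimality of $d$ and \eqref{near} give
\[
t_Pd\le t_P|N-\xi_{T'}|+\frac{t_P}{|I_{T'}|}\le|\tau_P(N)|+\tfrac32+2<5+\tfrac12t_Pd .
\]
So $\frac14<t_Pd<10$ and $|\tau_P(N)|<7$. This leaves $O(1)$ possible pairs $(|I_P|,n_P)$. By \eqref{Phi}, these tiles contribute $O(\sigma_1)$.
\end{proof}

We estimate the three terms of Lemma \ref{key} in the norm $\|w_{I_0}^2\,\cdot\,\|_s$. On $E$ we have $w_{I_0}\le2L$, so $|E|\lesssim L|I_0|$. By Theorem \ref{ch} and Lemma \ref{bht}, the first term contributes at most a constant times
\[
L^3\sigma_1\big(1+\sigma_2K^{1-1/s+\epsilon/2}\big)|I_0|^{1/s}.
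\]

For the second term, note that $T^+$ is a disjoint union of trees with tops $(J,\xi_T)$, where $|J|=|I_T|$. By Lemmas \ref{tree} and \ref{loc}, $U_T\le\sum_JU_{T,J}$ with $U_{T,J}\prec_J\sigma_1$. On $E_T$ we have $w_T(x_J)\le Lw_J$. Hence, for $s<q<\infty$,
\[
\|1_{E_T}U_T\|_q\le\sum_JL^2w_T(x_J)^{-2}\|w_J^2U_{T,J}\|_q\lesssim L^2\sigma_1|I_T|^{1/q}.
\]
Bound the maximum over $T$ by the $\ell^q$ sum, and use $\sum_T|I_T|\le K|I_0|$. With H\"older's inequality on $E$, this gives
\[
\Big\|w_{I_0}^2\max_T1_{E_T}U_T\Big\|_s\lesssim L^2|E|^{1/s-1/q}\,L^2\sigma_1(K|I_0|)^{1/q}\lesssim L^5\sigma_1K^{1/q}|I_0|^{1/s}.
\]

For the third term, \eqref{Phi}, \eqref{tail} and Lemma \ref{pack} give $V\prec_{I_0}KL^{-m}$ for every $m$.

Now take $L:=2K^{\epsilon/10}$, $q\ge2/\epsilon$ and $m\ge10/\epsilon$. This proves Proposition \ref{forest}, and with it \eqref{main1} and \eqref{main2}. \qed

\section{The endpoint $p_2=\infty$}\label{end-sec}

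It remains to prove the last assertion of Theorem \ref{main}. Here $1<p=p_1<\infty$. Let $f,g$ be Schwartz functions with compactly supported Fourier transforms, and put $f_R(x):=e(-Rx)f(x)$. For large $R$, the constraint $\xi_1<\xi_2$ holds on the whole support of $\widehat{f_R}(\xi_1)\widehat g(\xi_2)$. Therefore
\[
B^*(f_R,g)=|f|\,Cg .
\]
Such $f$ are dense in $L^p$, so the norm of $f\mapsto B^*(f,g)$ on $L^p$ is at least $\|Cg\|_\infty$. Thus \eqref{main1} is sharp for each such $g$.

If \eqref{main2} held with $p_2=\infty$, we would get $|S_0g(0)|\lesssim\|g\|_\infty$ for these $g$, and by density for all Schwartz functions. But if $g\in C_c^\infty(0,\infty)$ and $1_{[1,A]}\le g\le1$, then
\[
|S_0g(0)|=\frac1{2\pi}\int g(y)\,\frac{dy}y\ge\frac{\log A}{2\pi},
\]
which is unbounded as $A\to\infty$. \qed

\end{document}
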